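\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,amscd}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\PP}{\mathbf P}
\newcommand{\CS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\Wedge}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Cyc}{Cyc}
\DeclareMathOperator{\sgn}{sgn}

\title[Gangl's partial morphism in weight 4]{A short proof of Gangl's partial
morphism to Goncharov's motivic complex in weight 4}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gangl has given three explicit maps from the Grassmannian complex of
configurations in 4-space to Goncharov's motivic complex in weight~4. He checks
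the commutativity of the two resulting squares, and an integrability condition,
by three separate orbit computations. We derive the centre square from five
instances of the five term relation, and then deduce the other two statements
from it. The argument works over any field and needs no computer. It also
corrects some details of the printed statements.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a field and let $C_N(4)$ be the free abelian group on $N$-tuples of
vectors in general position in $F^4$. Omitting one vector at a time gives a
differential $d$. Goncharov's approach to Zagier's Conjecture \cite{GonConf}
asks for a morphism from this Grassmannian complex to a complex built from the
polylogarithm groups $B_n(F)$. Gangl \cite{Gangl} found short formulas for three
of its four components, $f_5$, $f_6$ and $f_7$. With the normalisations of
\S\ref{maps}, his result is
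\[
\partial\circ f_7=f_6\circ d,\qquad
\partial\circ f_6=-5\,f_5\circ d,\qquad
\delta\CS\circ f_7\circ d=0,
\]
together with the integrability of the symbol attached to $f_7\circ d$. These
are Theorems \ref{centre}, \ref{right} and \ref{integr} below.

In \cite{Gangl} the statements are treated independently of each other. The
first is split into three cases and rests on an appendix of functional
equations. The second is read off from three tableaux of sixteen terms. For the
third, $90+144$ tensors are sorted into orbits, and integrability is then tested
by machine.

We show that the first identity implies the rest. The third identity and the
integrability follow from it because $d^2=0$. For the second, $\partial^2=0$
shows in advance that all monomials involving six indices cancel; only four
monomials remain, and they lie in a single orbit. We also shorten the proof of
the first identity. A symmetry replaces the six factors of the triple ratio by
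the three which are fixed by one transposition, so that a single five term
relation removes the triple ratio in all cases at once. The two parts of
$\partial\circ f_7$ then consist of the summands of $f_6$ and one further term,
which cancels.

Several ingredients are not ours. Writing a triple ratio as a quotient of two
projected cross ratios is a device of \cite[Lemma~14]{Gangl} and, in weight~3,
of Siddiqui \cite{Sid}. Gangl also uses the resulting five term relation, notes
that one of its terms can be killed by a transposition, and moves permutations
from one tensor factor to the other as we do in Proposition~\ref{p22}. The
projected five term relation is Goncharov's \cite[Lemma~2.18]{GonConf}. We
reprove what we use. Related maps in weight~4 go back to Goncharov
\cite[\S5]{GonTri}. Building on that paper, Goncharov and Rudenko \cite{GR}
constructed a full morphism in their proof of Zagier's Conjecture for
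$\zeta_F(4)$, and Charlton, Gangl and Radchenko \cite{CGR} found an explicit
quadruple ratio. We use none of these results and do not discuss the fourth map.

The statements in \cite{Gangl} (we refer to the arXiv version and its numbering)
need some corrections. Two concern normalising constants
(Remark~\ref{constants}) and one concerns a sign (Remark~\ref{reading}).
Moreover, the vanishing of the $\Wedge^2B_2$-contribution asserted there has to
be understood as the third identity above. Read as a statement about the direct
summand $\Wedge^2B_2(F)$ it is false, as we show in Remark~\ref{reading}.

\section{A partial morphism of complexes}

\noindent{\bf Notation.} All abelian groups are tensored with $\Z[1/42]$. In
tensor and wedge products we write $F^\times$ additively, and signs of its
elements can be ignored there. We put
\[
d(v_1,\dots,v_N)=\sum_{i=1}^N(-1)^{i-1}(v_1,\dots,\widehat{v_i},\dots,v_N).
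\]
Each identity will be proved for every tuple, so passing to $GL_4(F)$-orbits, as
in \cite{Gangl}, plays no role. With $|ijkl|=\det(v_i,v_j,v_k,v_l)$, the
projected cross ratio and triple ratio are
\[
(12|3456)=\frac{|1235|\,|1246|}{|1236|\,|1245|},\qquad
(1|234567)=\frac{|1235|\,|1346|\,|1427|}{|1236|\,|1347|\,|1425|},
\]
and likewise for other indices.

The group $B_n(F)$ is generated by symbols $\{x\}_n$ with $x\in F^\times$. We
use no relation in $B_3(F)$. In $B_2(F)$ we use only $\{1\}_2=0$ and, for
$x,y\ne0,1$, the relations $\{x\}_2=-\{x^{-1}\}_2=-\{1-x\}_2$ and
\begin{equation}\label{five}
\{x\}_2-\{y\}_2+\Big\{\frac yx\Big\}_2
-\Big\{\frac{1-x^{-1}}{1-y^{-1}}\Big\}_2+\Big\{\frac{1-x}{1-y}\Big\}_2=0 .
\end{equation}
So any of the usual versions of these groups will do. We abbreviate
$\{(12|3456)\}_2$ to $[12|3456]$. This element is symmetric in the two indices
before the bar and alternating in the four after it.

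A permutation $\sigma$ acts on an expression by replacing each index $i$ by
$\sigma(i)$; the cycle $(a\,b\,c)$ sends $a$ to $b$. We put
$\Alt_N=\sum_{\sigma\in S_N}\sgn(\sigma)\sigma$. With a list of indices as
subscript, $\Alt$, $\Sym$ and $\Cyc$ denote the signed sum over their
permutations, the unsigned sum, and the sum over their cyclic permutations. If
$X$ involves only the indices $1,\dots,N-1$, then
\begin{equation}\label{altd}
(\Alt_{N-1}X)\circ d=(-1)^{N-1}\Alt_NX .
\end{equation}
Finally, $X\equiv Y$ means $\Alt_7X=\Alt_7Y$. Thus
$\sigma X\equiv\sgn(\sigma)X$, and $X\equiv0$ if $X$ is fixed by a
transposition.

\subsection{The maps from configurations to Goncharov's complex}\label{maps}
The diagram in question is
\[
\begin{CD}
C_7(4) @>d>> C_6(4) @>d>> C_5(4)\\
@VV{f_7}V @VV{f_6}V @VV{-5f_5}V\\
\big(B_3(F)\otimes F^\times\big)\oplus\Wedge^2B_2(F) @>\partial>>
B_2(F)\otimes\Wedge^2F^\times @>\partial>> \Wedge^4F^\times .
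\end{CD}
\]
Here $\partial\{x\}_2=(1-x)\wedge x$ and, for $a,b\in B_2(F)$ and
$w\in\Wedge^2F^\times$,
\begin{gather*}
\partial(\{x\}_3\otimes y)=\{x\}_2\otimes x\wedge y,\qquad
\partial(a\wedge b)=\tfrac12(a\otimes\partial b-b\otimes\partial a),\\
\partial(a\otimes w)=\partial a\wedge w .
\end{gather*}
Clearly $\partial^2=0$. For the factor $\frac12$ see Remark~\ref{constants}.

\subsubsection{The map $f_5$} This is $f_5=\Alt_5\mu$, where
\[
\mu=|1234|\wedge|1235|\wedge|1245|\wedge|1345| .
\]

\subsubsection{The map $f_6$} We take it in the form of
\cite[Corollary~2]{Gangl}, which is the one used in the proofs there. It reads
$f_6=\Alt_6(2\alpha+\beta+2\gamma)$, where
\begin{align*}
\alpha&=[12|3456]\otimes|1234|\wedge|1356|,\\
\beta&=[12|3456]\otimes|1345|\wedge|2345|,\\
\gamma&=[12|3456]\otimes|1234|\wedge|1345|.
\end{align*}

\subsubsection{The map $f_7$} This is $f_7=\frac37f_{22}+2f_{31}$, where
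\[
f_{22}=\Alt_7\big([12|3456]\wedge[34|1257]\big),\qquad
f_{31}=\Alt_7\big(\{(1|234567)\}_3\otimes|2356|\big).
\]

\subsection{Relating the maps}
We put
\[
\omega=|1234|\wedge|1235|,\qquad \eps=[46|1237]\otimes\omega .
\]
The following standard facts are proved in the Appendix. The first two are five
term relations.

\begin{lem}\label{standard}
For distinct indices we have
\begin{align}
\Cyc_{abc}\,[pq|abij]&=[pq|abcj]-[pq|abci],\label{A}\\
\Cyc_{abc}\,[pc|abij]&=[pi|abcj]-[pj|abci],\label{B}\\
\partial[12|3456]&=\tfrac12\Alt_{3456}\,\omega .\label{C}
\end{align}
\end{lem}

\subsubsection{Relating $f_6$ and $f_7$ (the centre square)}

\begin{thm}\label{centre}
$\partial\circ f_7=f_6\circ d$.
\end{thm}

\begin{proof}
Propositions \ref{p31} and \ref{p22} below, together with \eqref{altd}, give
\[
\partial f_7=\Alt_7\big((\beta-2\eps)+2(\alpha+\gamma+\eps)\big)
=\Alt_7(2\alpha+\beta+2\gamma)=f_6\circ d .\qedhere
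\]
\end{proof}

\begin{prop}\label{p31}
$\partial f_{31}=\Alt_7(\alpha+\gamma+\eps)$.
\end{prop}

\begin{proof}
1. \emph{Removing the triple ratio.} Let $t=(1|234567)$ and $t'=(2\,5)t$. We
collect the three factors of $t$ which are fixed by $(2\,5)$ in
\[
s=|1346|+|1235|-|1347| .
\]
The even permutation $\sigma=(2\,3)(5\,6)$ inverts $t$ and fixes $|2356|$, and
in additive notation $t=s-\sigma s$. Hence
\[
\{t\}_2\otimes t\wedge|2356|\equiv2\,\{t\}_2\otimes s\wedge|2356|
\equiv\big(\{t\}_2-\{t'\}_2\big)\otimes s\wedge|2356| .
\]
Put $x=(14|2357)$ and $y=(13|2456)$. The transposition $(2\,5)$ acts on both by
$z\mapsto1/(1-z^{-1})$, while $1-x=(14|2537)$ and $1-y=(13|2546)$. Therefore
\[
t=\frac yx,\qquad t'=\frac{1-x^{-1}}{1-y^{-1}},\qquad
u:=\frac{1-x}{1-y}=\frac{|1457|}{|1427|}\cdot\frac{|1326|}{|1356|},
\]
and \eqref{five} reads $\{t\}_2-\{t'\}_2=\{y\}_2-\{x\}_2-\{u\}_2$. Now $u$ is
fixed by both $(3\,6)$ and $(4\,7)$, and each of the three summands of
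$s\wedge|2356|$ is fixed by one of these transpositions. So $\{u\}_2$
contributes nothing, and
\begin{equation}\label{six}
\partial f_{31}=\Alt_7\Big(\big([13|2456]-[14|2357]\big)\otimes
\big(|1346|+|1235|-|1347|\big)\wedge|2356|\Big).
\end{equation}

2. \emph{Reading off the terms.} Of the six terms in \eqref{six}, the two which
pair $[14|2357]$ with $|1346|$ or $|1347|$ are fixed by $(1\,4)$ and drop out.
Three others are carried to the required ones by even permutations:
\begin{alignat*}{2}
[13|2456]\otimes|1346|\wedge|2356|&\longmapsto\alpha
 &\qquad&\text{by }(1\,2\,5\,6\,3),\\
[13|2456]\otimes|1235|\wedge|2356|&\longmapsto\gamma
 &&\text{by }(1\,2\,3)(4\,6\,5),\\
-[14|2357]\otimes|1235|\wedge|2356|&\longmapsto\eps
 &&\text{by }(1\,4\,6\,5)(2\,3).
\end{alignat*}

3. \emph{The last term.} It remains to show that $X=[13|2456]\otimes w\equiv0$,
where $w=|1347|\wedge|2356|$. All permutations of $\{1,4,7\}$ and of $\{2,5,6\}$
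fix $w$. We apply \eqref{A} with $abc=256$, and \eqref{B} with $abc=471$, to the
element $Z=[13|2547]\otimes w=[31|4725]\otimes w$:
\begin{align*}
3Z&\equiv\big([13|2567]-[13|2564]\big)\otimes w\equiv-2X,\\
3Z&\equiv\big([32|4715]-[35|4712]\big)\otimes w
\equiv2\,[23|1547]\otimes w\equiv2X .
\end{align*}
The final step uses the odd permutation $(1\,2)(4\,5)(6\,7)$, which sends $w$ to
$-w$. Hence $X\equiv0$.
\end{proof}

\begin{prop}\label{p22}
$\partial f_{22}=\frac73\Alt_7(\beta-2\eps)$.
\end{prop}

\begin{proof}
The odd permutation $(1\,3)(2\,4)(6\,7)$ interchanges $a=[12|3456]$ and
$b=[34|1257]$, so $\partial(a\wedge b)\equiv-b\otimes\partial a$. Note also that
modulo $\equiv$ an expression $Y\otimes\omega$ is unchanged if we apply
$(1\,2\,3)$ or $(4\,5)$ to $Y$ alone, and changes sign if we apply $(6\,7)$ to
$Y$ alone.

We insert \eqref{C}, use
$\sgn(\sigma)\,b\otimes\sigma\omega\equiv(\sigma^{-1}b)\otimes\omega$, and sort
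the terms by the position of the index $3$:
\begin{align*}
b\otimes\partial a&\equiv\tfrac12\big(\Sym_{3456}[34|1257]\big)\otimes\omega\\
&=\tfrac12\Big(\Sym_{456}\big(2\,[43|1257]+[45|1237]+[45|1267]\big)\Big)
\otimes\omega .
\end{align*}
By the invariance under $(4\,5)$ we may replace $\frac12\Sym_{456}$ by
$\Cyc_{456}$. By the invariance under $(1\,2\,3)$, which commutes with
$\Cyc_{456}$, the relations \eqref{B} and \eqref{A} with $abc=123$ allow the
substitutions
\[
3\,[43|1257]\leadsto[45|1237]-[47|1235],\qquad
3\,[45|1267]\leadsto[45|1237]-[45|1236].
\]
This gives
\[
3\,b\otimes\partial a\equiv
\Big(\Cyc_{456}\big(6\,[45|1237]-2\,[47|1235]-[45|1236]\big)\Big)\otimes\omega .
\]
The even permutation $(1\,4\,2\,5\,3)$ carries $\beta$ to
$[45|1236]\otimes\omega$. So, with $\zeta=[46|1235]\otimes\omega$, the three
cyclic sums are
\begin{align*}
\big([45|1237]+[56|1237]+[64|1237]\big)\otimes\omega&\equiv-\beta+\eps+\eps,\\
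\big([47|1235]+[57|1236]+[67|1234]\big)\otimes\omega&\equiv-\zeta-\eps+0,\\
\big([45|1236]+[56|1234]+[64|1235]\big)\otimes\omega&\equiv\beta+\zeta+\zeta .
\end{align*}
Adding them with coefficients $6$, $-2$, $-1$ yields
$3\,b\otimes\partial a\equiv14\eps-7\beta$.
\end{proof}

\subsubsection{Relating $f_5$ and $f_6$ (the right hand square)}
By a \emph{monomial} we mean a wedge product of distinct determinants. We call a
tuple \emph{universal} if its coordinates are independent indeterminates and $F$
is the field they generate over $\Q$. Its determinants are then pairwise
non-associate irreducible polynomials, so the monomials, taken up to the order
of their factors, are linearly independent.

\begin{thm}\label{right}
$\partial\circ f_6=-5\,f_5\circ d$.
\end{thm}

\begin{proof}
By \eqref{C}, both sides are combinations of monomials whose coefficients depend
neither on $F$ nor on the vectors. We may therefore take $v_1,\dots,v_6$ to be
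part of a universal tuple $(v_1,\dots,v_7)$. Theorem~\ref{centre} gives
\[
\sum_{i=1}^7(-1)^{i-1}\,\partial f_6(v_1,\dots,\widehat{v_i},\dots,v_7)
=\partial\partial f_7(v_1,\dots,v_7)=0 .
\]
A monomial involving all of the indices $1,\dots,6$ can occur only in the
summand $i=7$, so its coefficient in $\partial f_6(v_1,\dots,v_6)$ is zero.
Deleting all such monomials commutes with $\Alt_6$. Hence we may delete them from
$\partial\alpha$, $\partial\beta$ and $\partial\gamma$ without changing
$\partial f_6$.

Nothing is left of $\partial\alpha$. Every monomial of $\partial\beta$ and
$\partial\gamma$ involves $1,\dots,5$, so we keep only the part of
$\partial[12|3456]$ which is free of the index $6$, namely
\[
\tau=|1234|\wedge|1235|+|1235|\wedge|1245|+|1245|\wedge|1234|
=\Cyc_{345}\,\omega .
\]
What remains of $\partial\gamma$ and of $\partial\beta$ is, respectively,
\[
\tau\wedge|1234|\wedge|1345|=\mu,\qquad
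\tau\wedge|1345|\wedge|2345|=\Cyc_{345}\big((1\,3\,2)\mu\big).
\]
Thus $\partial f_6=(2+3)\Alt_6\mu$, which equals $-5f_5\circ d$ by \eqref{altd}.
\end{proof}

\begin{rem}\label{constants}
(a) The factor $5$ is missing from \cite[Theorem~3]{Gangl}. In the last line of
the proof there, the vector $[-1,-2,-1]$ has become $[-1,-2,1]$; with the
former, the total is $[0,0,-5]$. The factor can be absorbed into $f_5$.

(b) The differential on $\Wedge^2B_2(F)$ displayed in the proof of
\cite[Proposition~8]{Gangl} is
$a\wedge b\mapsto b\otimes\partial a-a\otimes\partial b$, which is $-2$ times
ours. With that convention the coefficient $\frac37$ in $f_7$ must be replaced
by $-\frac3{14}$; no other value works, as $\partial f_{22}\neq0$ by
Remark~\ref{reading}. The two versions correspond under rescaling the summand
$\Wedge^2B_2(F)$. We have chosen the one which keeps Gangl's formula for $f_7$
and matches the symbol map of \cite[\S3]{Gangl}.
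\end{rem}

\section{Vanishing under $\delta\CS$ and the integrability condition}

We write $\barwedge$ for the outer product in $\Wedge^2(\Wedge^2F^\times)$. The
map $\delta\CS$ of \cite[\S3.1]{Gangl}, the symbol followed by the $(2,2)$-part
of the cobracket, is given by
\[
\delta\CS(\{x\}_3\otimes y)=\partial\{x\}_2\barwedge(x\wedge y),\qquad
\delta\CS(a\wedge b)=\partial a\barwedge\partial b .
\]
The symbol of $\{x\}_3\otimes y$ is the tensor
$\big((1-x)\otimes x-x\otimes(1-x)\big)\otimes x\otimes y$, taken to be $0$ for
$x=1$. An element of $(F^\times)^{\otimes4}$ is \emph{integrable} if, for each
$k=1,2,3$, it is killed by applying
$y\otimes z\mapsto d\log y\wedge d\log z\in\Omega^2_F$ in the slots $k$ and
$k+1$. For functions on a complex variety this is Chen's condition for the
tensor to define a homotopy invariant iterated integral \cite{Chen}.

\begin{thm}\label{integr}
On $C_8(4)$ we have $\delta\CS\circ f_7\circ d=0$, and the symbol of the
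$B_3(F)\otimes F^\times$-component of $f_7\circ d$ is integrable.
\end{thm}

\begin{proof}
By Theorem~\ref{centre},
\begin{equation}\label{cocycle}
\partial\circ f_7\circ d=f_6\circ d\circ d=0 .
\end{equation}
The map $\delta\CS$ is $\partial$ followed by
$a\otimes w\mapsto\partial a\barwedge w$, which proves the first claim.

The integrability conditions for $k=1,2$ hold term by term, because
$d\log(1-x)\wedge d\log x=0$. For the same reason the map
\[
a\otimes y\wedge z\longmapsto\partial a\otimes(d\log y\wedge d\log z)
\]
kills $\partial\big(\Wedge^2B_2(F)\big)$. Applying it to \eqref{cocycle}
therefore leaves exactly the condition for $k=3$.
\end{proof}

Gangl states the first claim in terms of the dual configuration, as follows.

\begin{cor}\label{dual}
The map $\delta\CS$ annihilates
\[
\Alt_8\Big(28\,\{(8|123456)\}_3\otimes|1478|+6\,[81|2345]\wedge[82|1567]\Big).
\]
\end{cor}

\begin{proof}
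Let $v^*$ be the $4\times8$ matrix whose rows are a basis of the kernel of the
matrix $v=(v_1,\dots,v_8)$. For a suitable basis, the classical duality of
Pl\"ucker coordinates reads
$|i_1i_2i_3i_4|^*=\sgn(i_1,\dots,i_8)\,|i_5i_6i_7i_8|$. Substituting this into
the definitions gives
\[
(12|3456)^*=(78|3456),\qquad (1|234567)^*=(8|765432).
\]
Hence, by \eqref{altd},
\[
14\,f_7(dv^*)=-\Alt_8\Big(28\,\{(8|765432)\}_3\otimes|1478|
+6\,[78|3456]\wedge[68|1257]\Big).
\]
Applying the odd permutations $(1\,7)(2\,6)(3\,5)$ and $(1\,6\,2\,7)$ to the
first and second term, respectively, shows that this is the stated combination.
Now use Theorem~\ref{integr}.
\end{proof}

\begin{rem}\label{reading}
(a) The labelling in Corollary~\ref{dual} is the one in which the computation of
\cite[\S3.1]{Gangl} is carried out. In \cite[Theorem~13]{Gangl} the indices of
the first term have been shifted by an $8$-cycle. This is an odd permutation, so
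the coefficient there should be $-28$.

(b) That theorem goes on to say that $f_7\circ d$ takes values in
$B_3(F)\otimes F^\times$. Taken literally this would mean $f_{22}\circ d=0$,
which fails for a universal tuple. Indeed, $\beta$ is fixed by $(7\,8)$, so
Proposition~\ref{p22} and \eqref{altd} give
$\partial f_{22}\circ d=\frac{14}3\Alt_8\eps$. The coefficient of the monomial
$\omega$ in $\Alt_8\eps$ is
\[
6\Alt_{678}\big([46|1237]+[56|1237]\big).
\]
It is non-zero, because $|1246|\wedge|1467|$ occurs in $\partial[46|1237]$ and
in the boundary of none of the other eleven terms. What the argument in
\cite{Gangl} establishes is the vanishing under $\delta\CS$.

(c) The machine tests reported in \cite[\S3.2]{Gangl} also include one on the
$f_{22}$-part taken by itself. It is not needed for attaching a weight~4
iterated integral to $f_7\circ d$, and we make no claim about it.
\end{rem}

\section{Appendix: Functional equations}

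\begin{proof}[Proof of Lemma \ref{standard}]
Let $r(z_1,z_2,z_3,z_4)=\frac{(z_1-z_3)(z_2-z_4)}{(z_1-z_4)(z_2-z_3)}$. Any five
distinct points of $\PP^1(F)$ satisfy
\[
\sum_{k=1}^5(-1)^{k-1}\{r(z_1,\dots,\widehat{z_k},\dots,z_5)\}_2=0 .
\]
Indeed, after moving them to $\infty,0,1,x,y$ this is \eqref{five}, up to
inverting two arguments. For the images of $v_a,v_b,v_c,v_i,v_j$ on the line
$\PP(F^4/\langle v_p,v_q\rangle)$ the relation reads
\[
[pq|bcij]-[pq|acij]+[pq|abij]-[pq|abcj]+[pq|abci]=0,
\]
which is \eqref{A}.

In the plane $\PP(F^4/\langle v_p\rangle)$ no three of the images of these five
vectors are collinear, so they lie on a smooth conic. Projection from any one of
the five points identifies the conic with $\PP^1$. Hence $(pa|bcij)$ is the
cross ratio of the points $b,c,i,j$ on the conic, and similarly for the other
four centres. The five term relation on the conic is therefore
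\[
[pa|bcij]-[pb|acij]+[pc|abij]-[pi|abcj]+[pj|abci]=0,
\]
which is \eqref{B}.

For \eqref{C} we put, in additive notation,
\[
P=|1234|+|1256|,\qquad Q=|1235|+|1246|,\qquad R=|1236|+|1245| .
\]
Since $1-(12|3456)=(12|3546)$, we have
\[
\partial[12|3456]=(P-R)\wedge(Q-R)=P\wedge Q+Q\wedge R+R\wedge P .
\]
Here $P\wedge Q$ is the sum of the translates of $\omega$ under the Klein four
group on $\{3,4,5,6\}$, and $(4\,5\,6)$ permutes $P,Q,R$ cyclically. So the
right hand side is the sum of $\sigma\omega$ over the even permutations $\sigma$
of $\{3,4,5,6\}$. This equals $\frac12\Alt_{3456}\,\omega$, because
$(4\,5)\omega=-\omega$.
\end{proof}

\end{document}
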